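\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hdg}{\mathrm{Hdg}}
\newcommand{\Div}{\mathrm{Div}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Pf}{\mathrm{Pf}}
\newcommand{\ev}{\mathrm{ev}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{keylem}{Key Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title[Integral Hodge classes on powers of Jacobians]{Integral Hodge classes on powers of Jacobians: genus two and real multiplication}
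\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the integral Hodge conjecture, in every codimension, for all powers of a genus two curve without complex multiplication, and for all powers of its Jacobian. We prove the same for several classes of curves of higher genus, including curves with real multiplication of odd relative dimension by a maximal order.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}
Let $(A,\theta)$ be a principally polarized complex abelian variety of dimension $g$, and let
\[
\Hdg(A^n)\subset H^*(A^n,\Z)
\]
be the ring of integral Hodge classes on its $n$-th power. The integral Hodge conjecture for $A^n$ asserts that each of these is the class of a cycle with integer coefficients. We want to know when this holds for all $n$.

For $D\in\NS(A^n)$, the divided power $\gamma_j(D)=D^j/j!$ is an integral Hodge class. Let $\Div(A^n)$ be the ring generated by all the $\gamma_j(D)$. The conjecture follows from two statements:
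\begin{enumerate}
\item[1)] The classes in $\Div(A^n)$ are algebraic.
\item[2)] $\Div(A^n)=\Hdg(A^n)$.
\end{enumerate}
This paper is about the second. In many cases it is known after tensoring with $\Q$, and the problem is to rule out an integer combination of the generators that is unexpectedly divisible by a prime $p$. The difficulty lies at the primes where $\End(A)$ is ramified or not maximal. At such a prime the Hodge group acts on $H^1(A,\Z_p)$ through a group scheme that need not be reductive, so the usual theorems on integral invariants do not apply to it.

\subsection{Previous results}
The rational form of 2) is due to Tankeev and Ribet for simple $A$ of prime dimension, and to Ribet for real multiplication of odd relative dimension \cite{tankeev,ribet}. It also holds whenever $g\le 3$; see Moonen and Zarhin \cite{mz}.

With integer coefficients, divisor classes are algebraic by the Lefschetz theorem, and most further work concerns curve classes. Grabowski \cite{grabowski} proved the conjecture for abelian threefolds. Beckmann and de Gaay Fortman \cite{bdgf}, building on Moonen and Polishchuk \cite{mp}, proved it for one-cycles on products of Jacobians. They also showed that 1) holds as soon as the minimal class $\gamma_{g-1}(\theta)$ is algebraic. Engel, de Gaay Fortman and Schreieder \cite{egfs} showed that this class is not algebraic for very general $A$ of dimension at least $4$, so the conjecture fails for abelian varieties in general.

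When the Hodge group is all of $\Sp_{2g}$, statement 2) is a form of the characteristic-free invariant theory of the symplectic group \cite{dcp,ar}. These results do not decide the conjecture in the intermediate codimensions when there are extra endomorphisms. The first such case is that of codimension two cycles on $J\times J$, for $J$ the Jacobian of a genus two curve.

\subsection{Result}
Our main result is the following.

\begin{thm}\label{thm:main}
Let $C$ be a smooth projective complex curve of genus $g$, with Jacobian $J$. Assume one of the following.
\begin{enumerate}
\item[(i)] $g=2$, and $J$ is not of CM type.
\item[(ii)] $g=3$, and the Rosati involution on $\End(J)$ is trivial.
\item[(iii)] $\End(J)$ is the ring of integers of a totally real field $F$, and $g/[F:\Q]$ is odd.
\item[(iv)] $g$ is prime, $J$ is simple and not of CM type, and $\End(J)$ is a maximal order.
\end{enumerate}
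Then the integral Hodge conjecture holds for $J^n$ and for $C^n$, for every $n$ and in every codimension. The ring of integral Hodge classes on $C^n$ is generated by divisor classes.
\end{thm}

In (i) and (ii) the Jacobian need not be simple, and its endomorphism ring may be any order. We deduce the theorem from a statement that is not restricted to Jacobians. Say that $A$ is \emph{nondegenerate} if its Hodge group is the centralizer of $\End(A)$ in $\Sp(H^1(A,\Q))$.

\begin{thm}\label{thm:div}
We have $\Hdg(A^n)=\Div(A^n)$ for all $n$ in each of these cases.
\begin{enumerate}
\item[(a)] $g=2$, and $A$ is not of CM type.
\item[(b)] $g=3$, and the Rosati involution is trivial.
\item[(c)] $A$ is nondegenerate, and $\End(A)$ is the ring of integers of a totally real field.
\item[(d)] $A$ is nondegenerate, $g$ is odd, and $\End(A)$ is the ring of integers of an imaginary quadratic field.
\end{enumerate}
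\end{thm}

\begin{cor}\label{cor:min}
In each of these cases, the integral Hodge conjecture holds for all powers of $A$ if and only if $\gamma_{g-1}(\theta)$ is algebraic.
\end{cor}

\begin{rem}
We do not treat varieties of CM type. In genus two this leaves out countably many curves. Example \ref{exmp} shows that (b) does not extend to dimension $4$.
\end{rem}

\section{Classes of divisor type}

In this section we turn Theorem \ref{thm:div} into a statement about lattices over a discrete valuation ring. We then collect the facts about the ambient group $\Sp_{2g}$ that are used to prove it.

\subsection{The local problem}
Let $R$ be a complete discrete valuation ring with uniformizer $\varpi$, algebraically closed residue field $k$, and fraction field $K$ of characteristic zero. Let $L$ be a free $R$-module of rank $2g$ with a perfect alternating form $\theta$, and put $H=L^\vee$ and $S=\Sp(L)$. Call $u\in\End(L)$ \emph{alternating} if $\theta(ux,x)=0$ for all $x$. The rule $\eta=\theta(u\,\cdot,\cdot)$ identifies $\wedge^2H$ with the module of alternating operators.

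Fix a closed subgroup $G\subset S_K$. For an $R$-free $S$-module $M$, write $M^G=M\cap (M_K)^G$; this submodule is saturated. Put
\[
E_n=\textstyle\bigwedge(H^{\oplus n}),\qquad N_n=\bigl(\wedge^2(H^{\oplus n})\bigr)^G .
\]
The algebra $E_n$ is the direct sum of the modules
\[
\wedge^aH=\wedge^{a_1}H\otimes\cdots\otimes\wedge^{a_n}H,\qquad a=(a_1,\dots,a_n).
\]

\begin{defn}
Let $\cD_n\subset E_n^G$ be the $R$-algebra generated by the $\gamma_j(D)$ with $D\in N_n$. Its elements are said to be \emph{of divisor type}.
\end{defn}

\begin{thm}\label{thm:local}
We have $\cD_n=E_n^G$ for all $n$ in each of the following cases.
\begin{enumerate}
\item[(1)] $g\ge2$ and $G=\Sp_{2g-2}\times\SL_2$.
\item[(2)] $g=2$ and $G=\mathbb G_m\times\SL_2$.
\item[(3)] $g=2$ and $G=\SL_2$, acting on $L_K$ by two copies of the standard representation.
\item[(4)] $g=3$ and $G=\SL_2\times\SL_2\times\SL_2$.
\item[(5)] $g$ is odd, and $G=\GL_g$ is the centralizer of a quadratic $R$-algebra $\cO\subset\End(L)$. Here $L$ is free over $\cO$, and the adjoint involution restricts to conjugation on $\cO$.
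\item[(6)] $G=(\Sp_{2r})^e$ is the centralizer of an algebra $\cO=R[t]/(f)$ of alternating operators. Here $f$ is monic of degree $e$ with distinct roots in $K$, and $L$ is free of rank $2r$ over $\cO$.
\end{enumerate}
\end{thm}

In (1), (2) and (4) the factors of $G$ act on the summands of an orthogonal decomposition of $L_K$. In (1)--(4) nothing is assumed about the position of the lattice $L$ relative to $G$.

\begin{proof}[Proof of Theorem \ref{thm:div} assuming Theorem \ref{thm:local}]
Fix a prime $p$. Let $R$ be the ring of integers in a finite extension of $W(\overline{\mathbb F}_p)[1/p]$, large enough to split $\End(A)\otimes\Q$ and the Hodge group. Take $L=H_1(A,R)$, and let $G$ be the Hodge group over $K$. Then $\Hdg(A^n)\otimes R=E_n^G$ and $\Div(A^n)\otimes R=\cD_n$. As $R$ is faithfully flat over $\Z_{(p)}$, it is enough to see that Theorem \ref{thm:local} applies.

Abelian varieties of dimension at most $3$ are nondegenerate \cite[Theorem 0.1]{mz}. For a surface not of CM type, $\End(A)\otimes\Q$ is one of the following: $\Q$; a totally real quadratic algebra; the product of $\Q$ with an imaginary quadratic field; an indefinite quaternion algebra, possibly split. These give, in order, case (6) with $e=1$ and cases (1), (2) and (3). In (b) the group $G$ is $\Sp_6$, $\Sp_4\times\SL_2$ or $\SL_2^3$, which are cases (6), (1) and (4).

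In (c) and (d), $H_1(A,\Z)$ is projective of constant rank over the Dedekind ring $\End(A)$, so $L$ is free over $\cO=\End(A)\otimes R$. The ring $\End(A)\otimes W(\overline{\mathbb F}_p)$ is a product of discrete valuation rings with infinite residue field $k$, so it is generated by one element. In (c), every endomorphism is self-adjoint on $H_1(A,\Z)$, hence alternating. So (c) is case (6) and (d) is case (5).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:min} and Theorem \ref{thm:main}]
The minimal class is an integral Hodge class, so its algebraicity is necessary. If it is algebraic on $A$, then the minimal class of $A^n$ is algebraic too. By \cite[Theorem 1.1]{bdgf}, on a principally polarized abelian variety with algebraic minimal class, all divided powers of algebraic classes of positive degree are algebraic. Thus $\Div(A^n)$ consists of algebraic classes, and the corollary follows.

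On $J$, the minimal class is the class of $C$. Cases (i) and (ii) of Theorem \ref{thm:main} fall under (a) and (b). In case (iii), $J$ is nondegenerate by \cite[Theorem 1]{ribet}, and (c) applies. In case (iv) we may assume that $g$ is odd. Then $\End(J)\otimes\Q$ is totally real or imaginary quadratic, and $J$ is nondegenerate \cite{tankeev,ribet}, so (c) or (d) applies. This proves the assertion about $J^n$.

By the K\"unneth formula, an integral Hodge class on $C^n$ is a sum of products of point classes with Hodge classes in $H^1(C,\Z)^{\otimes m}=H^1(J,\Z)^{\otimes m}$. Choose a multihomogeneous basis of $\NS(J^m)$. A monomial in the divided powers of its elements has multidegree $(1,\dots,1)$ only if it is an ordinary product of divisor classes. Pulling back to $C^m$ finishes the proof.
\end{proof}

\subsection{Equivariant maps}
The module $N_n$ has a multihomogeneous basis $D_1,D_2,\dots$, and $\cD_n$ is spanned by the monomials $\prod\gamma_{j_i}(D_i)$. So $\cD_n$ is the sum of its intersections with the $\wedge^aH$. Classes of divisor type are also preserved by the algebra maps induced by $G$-equivariant maps $H^{\oplus n}\to H^{\oplus m}$.

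Write $\exp D=\sum_j\gamma_j(D)$. The monomials above are the coefficients of the polynomial $\exp(\sum t_iD_i)$. By interpolation, $\cD_n$ is therefore spanned by the $\exp D$, where $D$ runs through any subset of $N_n$ with Zariski dense image in $N_n\otimes k$.

For a partition $a$ with parts at most $2g$, let $\Sigma_aH$ be the Schur module. It is the quotient of $\wedge^aH$ obtained by sending $\omega_1\otimes\omega_2\otimes\cdots$ to the function
\begin{equation}\label{eq:ev}
(x_1,x_2,\dots)\longmapsto \prod_i\omega_i(x_1,\dots,x_{a_i}),\qquad x_j\in L.
\end{equation}

\begin{lem}\label{lem:maps}
Every $S$-equivariant map $\wedge^aH\to\wedge^bH$ preserves classes of divisor type.
\end{lem}

\begin{proof}
We first show that $S$-invariant elements of $E_n=\bigwedge(H\otimes R^n)$ are of divisor type. This is known \cite{ar}, but the argument is short. By \cite[Theorem III.2.4]{abw}, $E_n$ has a filtration with quotients $\Sigma_cH\otimes \Sigma'_cR^n$, where $\Sigma'_c$ is the co-Schur functor. The quotient indexed by $c$ is covered by the product of the natural maps
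\[
\wedge^{c_i}H\otimes\Gamma^{c_i}R^n\to E_n ,
\]
where $\Gamma$ denotes divided powers.

By the classical branching rule, $(\Sigma_cH)^S$ has rank one if all $c_i$ are even, and is zero otherwise. In the first case it is generated by the image of $\bigotimes_i\gamma_{c_i/2}(\theta)$. Indeed, under \eqref{eq:ev} this element becomes a product of Pfaffians, which is nonzero modulo $\varpi$. Since $k$ is infinite, $\Gamma^{2j}R^n$ is spanned by divided powers of vectors $v$. For such a vector, $\gamma_j(\theta)\otimes v^{[2j]}$ maps to the image of $\gamma_j(\theta)$ under $h\mapsto h\otimes v$, which is of divisor type. The claim follows by induction along the filtration.

Next let $\int:E_{n+1}\to E_n$ take the coefficient of $\gamma_g(\theta)$ in the last factor. We show that $\int\cD_{n+1}\subset\cD_n$. It suffices to consider $\exp D$, where the component $\eta\in\wedge^2H$ of $D$ in the last factor is perfect, because this is a nonempty open condition modulo $\varpi$. Write $\eta=\sum e_i\wedge f_i$ in a suitable basis. Completing the square gives
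\[
D=D'+\sum_i(e_i+\alpha_i)\wedge(f_i+\beta_i),
\]
with $\alpha_i,\beta_i\in H^{\oplus n}$ and $D'\in\wedge^2(H^{\oplus n})$. The Schur complement $D'$ depends only on $D$, so it lies in $N_n$. Now $\int\exp D=\Pf(\eta)\exp D'$, as required.

By duality in the exterior algebra, an $S$-equivariant map $\wedge^aH\to\wedge^bH$ is given by multiplying with an $S$-invariant element and then integrating out the factors of $\wedge^aH$. The lemma follows.
\end{proof}

\subsection{Good filtrations}
Let $\nabla(\lambda)$ be the dual Weyl module of $S$ with highest weight $\lambda$. Call an $S$-module $M$ \emph{good} if $H^i(S,M\otimes\nabla(\lambda))=0$ for all $i>0$ and all $\lambda$. Direct sums and extensions of good modules are good, and so is the cokernel of an injection between good modules. We use three standard facts.
\begin{enumerate}
\item[(G1)] A finite free $S$-module is good if and only if it has a filtration with quotients of the form $\nabla(\lambda)$ \cite[II.4.16, II.B.9]{jantzen}.
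\item[(G2)] Tensor products of finite free good modules are good \cite{mathieu2}.
\item[(G3)] The Schur modules $\Sigma_aH$, and in particular the $\wedge^jH$, are good \cite[Appendix A]{donkin2}.
\end{enumerate}
Thus $\wedge^aH$ is good and self-dual. Consequently:
\begin{equation}\label{eq:lift}
\text{maps from $\wedge^aH$ lift along every surjection with good kernel.}
\end{equation}

\section{Invariant functions on isotropic frames}

In this section we prove cases (1)--(5) of Theorem \ref{thm:local}. The passage to highest weight vectors used here is a familiar device; compare Grosshans \cite{grosshans}.

\subsection{Key argument}
Let $U\subset S$ be a maximal unipotent subgroup, and let
\[
\cA=R[S/U]=\bigoplus_\lambda\nabla(\lambda).
\]
This is the ring of functions of isotropic frames $(x_1,\dots,x_g)$ in $L$ that are unchanged when multiples of earlier vectors are added to later ones. Its reduction $\cA\otimes k$ is a domain. If all $a_i\le g$, formula \eqref{eq:ev} defines an equivariant map
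\[
\ev:\wedge^aH\to\nabla(\omega_{a_1}+\cdots+\omega_{a_n}),
\]
where the $\omega_j$ are the fundamental weights. We have $\ev(\beta\otimes\beta')=\ev(\beta)\ev(\beta')$.

\begin{keylem}
Let $f_1,\dots,f_m\in\cA$ be the images under $\ev$ of classes of divisor type. Suppose that $\cA_K^G=K[f_1,\dots,f_m]$, and that the reductions of the $f_i$ are algebraically independent over $k$. Then $\cD_n=E_n^G$ for all $n$.
\end{keylem}

\begin{proof}
Independence of the reductions says that $R[f_1,\dots,f_m]$ is saturated in $\cA$, so this ring equals $\cA^G$. Hence every element of $\nabla(\lambda)^G$ is $\ev(\beta)$ for some $\beta\in\wedge^aH$ of divisor type, where $\lambda=\sum\omega_{a_i}$.

Let $M=\wedge^bH$, and choose a filtration $0=M_0\subset M_1\subset\cdots$ with quotients $M_i/M_{i-1}=\nabla(\lambda_i)$. We show by induction on $i$ that each $\alpha\in M_i^G$ is of divisor type. Write the image of $\alpha$ in $\nabla(\lambda_i)$ as $\ev(\beta)$, with $\beta$ as above. By \eqref{eq:lift}, $\ev$ lifts to an $S$-equivariant map $\phi:\wedge^aH\to M_i$. Then $\phi(\beta)$ is of divisor type by Lemma \ref{lem:maps}, and $\alpha-\phi(\beta)$ lies in $M_{i-1}^G$.
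\end{proof}

The next lemma supplies the independence. It holds in every characteristic, including $2$.

\begin{lem}\label{lem:indep}
Let $(V,\theta)$ be a symplectic space over $k$ of dimension $2g\ge4$.
\begin{enumerate}
\item[(i)] An alternating form that vanishes on all $\theta$-isotropic pairs is a multiple of $\theta$.
\item[(ii)] If $1,u_1,u_2$ are linearly independent alternating operators, then $x$, $u_1x$, $u_2x$ are linearly independent for some $x\in V$.
\end{enumerate}
\end{lem}

\begin{proof}
In (i), the corresponding operator sends each $x$ into $(x^\perp)^\perp=kx$, so it is a scalar.

If (ii) fails, every $x$ is an eigenvector of $c_1u_1+c_2u_2$ for some $[c_1:c_2]\in\mathbb P^1$. Each eigenspace of such an operator is the radical of a nonzero alternating form, so it has codimension at least $2$. The union of these eigenspaces therefore has dimension at most $2g-1$, a contradiction.
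\end{proof}

Since $N_1$ is saturated, it has a basis $\theta,\eta_1,\dots,\eta_l$ that stays linearly independent modulo $\varpi$. Write $\eta_i=\theta(u_i\,\cdot,\cdot)$ and
\[
h_i=\ev(\eta_i)=\eta_i(x_1,x_2)\in\nabla(\omega_2).
\]
By Lemma \ref{lem:indep}(i), the reductions of the $h_i$ are linearly independent. When $l\le2$ they are even algebraically independent, because a binary form over $k$ is a product of linear forms and $\cA\otimes k$ is a domain. They remain algebraically independent when we adjoin a nonzero element whose weight is not a multiple of $\omega_2$, since any relation can be taken homogeneous.

\subsection{Three spherical subgroups}
By Kr\"amer's tables \cite{kramer}, in cases (1), (2) and (5) the ring $\cA_K^G$ is a polynomial ring. Its generators have weights
\[
\omega_2;\qquad 2\omega_1,\ \omega_2;\qquad 2\omega_1,\dots,2\omega_g,
\]
respectively. To apply the Key Lemma it suffices to find, in each listed weight, a class of divisor type whose image under $\ev$ is nonzero modulo $\varpi$.

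\begin{proof}[Proof of Theorem \ref{thm:local}, cases (1), (2) and (5)]
In case (1) we take $h_1$.

In case (2) we take $h_1$ and one more element. Let $\ell,\ell'\in H$ be primitive eigenvectors for the two nontrivial characters of $\mathbb G_m$ on $H_K$. Then $\ell\otimes\ell'\in N_2$. Its image $\ell(x_1)\ell'(x_1)$ has weight $2\omega_1$ and is nonzero modulo $\varpi$.

In case (5), write $\cO=R[u]$ and $\beta=\theta(u\,\cdot,\cdot)\in (H\otimes H)^G\subset N_2$. Then
\[
\ev(\gamma_j(\beta))=\pm\det\bigl(\beta(x_a,x_b)\bigr)_{a,b\le j}
\]
has weight $2\omega_j$. It is enough to find an isotropic frame in $L_k$ on which the matrix of $\beta$ is the identity. Changing the generator $u$ only scales these determinants by units, so we may assume that the reduction of $u$ is idempotent or has square zero.

If it is idempotent, its two eigenspaces are complementary Lagrangians. Take dual bases $e_a$, $f_a$ of them and put $x_a=e_a+f_a$.

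If it has square zero, its adjoint is $-u$, so $\beta$ is symmetric on $L_k$. By freeness, the radical of $\beta$ is $\ker u=\operatorname{im}u$, which is Lagrangian. Thus $\beta$ is nondegenerate on any Lagrangian complement. That complement has odd dimension, so $\beta$ is not alternating on it. Hence it has an orthonormal basis, in characteristic $2$ as well.
\end{proof}

\subsection{Two further subgroups}
In cases (3) and (4) we compute $\cA_K^G$ over $\overline K$ by Igusa's criterion. Suppose that $\Phi:S/U\to\mathbb A^m$ is $G$-invariant, that its general fibre is one $G$-orbit, and that its image misses only a set of codimension at least $2$. Then the coordinates of $\Phi$ generate the invariants. Indeed, an invariant is a rational function of these coordinates, and that function has no polar divisor.

\begin{proof}[Proof of Theorem \ref{thm:local}, case (3)]
Write $L_{\overline K}=V\oplus V$, where $V$ is a plane with determinant form $[\,,]$ and
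\[
\theta\bigl((v,v'),(w,w')\bigr)=[v,w']+[v',w].
\]
For $x_1=(v,v')$ and $x_2=(w,w')$, put
\[
\Phi=\bigl([v,v'],\,[v,w],\,[v',w']\bigr).
\]
Suppose that $s=[v,v']\ne0$, and write $w=av+bv'$ and $w'=cv+dv'$. Isotropy means $a=d$, and subtracting $ax_1$ from $x_2$ makes $a=d=0$. Then $\Phi=(s,bs,-cs)$. So the general fibre is one orbit, and every point with $s\neq0$ is attained, except those with $b=c=0$. Taking $v'=\mu v$ and $w'=-\mu w$ gives the points $(0,[v,w],-\mu^2[v,w])$, which are dense in the plane $s=0$.

Thus $\cA^G_K$ is a polynomial ring on two generators of weight $\omega_2$ and one of weight $2\omega_1$. The first two may be taken to be $h_1$ and $h_2$. For the third, apply $\ev$ to $\theta(u_1\,\cdot,u_2\,\cdot)\in N_2$, which gives $\theta(u_1x_1,u_2x_1)$.

We check that this is nonzero modulo $\varpi$. Choose $x\in L_k$ as in Lemma \ref{lem:indep}(ii). The vectors $u_1x$ and $u_2x$ lie in $x^\perp$, so they form a basis of the symplectic plane $x^\perp/kx$. Hence $\theta(u_1x,u_2x)\ne0$, and the Key Lemma applies.
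\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}, case (4)]
Write $L_{\overline K}=V_1\oplus V_2\oplus V_3$ and $\theta=\theta_1+\theta_2+\theta_3$. Put $b_i=\theta_i(x_1,x_2)$ and $d_i=\theta_i(x_1,x_3)$, so that $\sum b_i=\sum d_i=0$. Let
\[
\Phi=(b_1,\ b_2,\ b_1d_2-b_2d_1).
\]
Suppose that all $b_i$ and the last coordinate of $\Phi$ are nonzero. The components $e_i,f_i$ of $x_1,x_2$ form a basis of $V_i$, and for given $b$ the group $G$ acts transitively on the choices of these bases. We have
\[
x_3=\sum_i\bigl(c_ie_i+(d_i/b_i)f_i\bigr),\qquad \sum_i b_ic_i=0 .
\]
Adding multiples of $x_1$ to $x_3$ and to $x_2$ changes $c$ by multiples of $(1,1,1)$ and of $(d_i/b_i)_i$. These two vectors span the plane $\sum b_ic_i=0$, so we can arrange $c=0$. Adding a multiple of $x_2$ to $x_3$ changes $d$ by a multiple of $b$. Hence the general fibre of $\Phi$ is one orbit.

Every point with $(b_1,b_2)\neq(0,0)$ is attained. To see this, take symplectic bases $e_i,e_i'$ of the $V_i$, and put $x_1=\sum e_i$ and $x_2=\sum b_ie_i'$. Take $x_3=\sum d_ie_i'$ if the last coordinate is to be nonzero. Otherwise take $x_3=\sum c_ie_i$, with $c$ general subject to $\sum b_ic_i=0$.

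Thus $\cA_K^G$ is a polynomial ring on $h_1$, $h_2$ and a generator of weight $\omega_1+\omega_3$. Regard $\eta_1$ as an element of $H\otimes H$ and multiply it by $1\otimes\eta_2$. This gives a class of divisor type in $H\otimes\wedge^3H$, whose image under $\ev$ is, up to sign,
\[
z=\eta_1(x_1,x_2)\eta_2(x_1,x_3)-\eta_2(x_1,x_2)\eta_1(x_1,x_3).
\]
Choose $x_1\in L_k$ as in Lemma \ref{lem:indep}(ii). The linear forms $\eta_1(x_1,\cdot)$ and $\eta_2(x_1,\cdot)$ are then independent on the four-dimensional symplectic space $x_1^\perp/kx_1$. Their exterior product has rank $2$, so by Lemma \ref{lem:indep}(i) it is nonzero on some isotropic pair $x_2,x_3$. Hence $z$ is nonzero modulo $\varpi$, and the Key Lemma applies.
\end{proof}

\section{Real multiplication}

We now prove case (6) of Theorem \ref{thm:local}. We first treat $r=1$ by extending invariants from an orbit to a vector space. This follows the method of Kostant and Rallis \cite{kr}, in the form with good filtrations used by Donkin \cite{donkin1}. We then reach all $r$ by a dimension count modulo $\varpi$.

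\subsection{The Pfaffian map}
Let $W$ be the affine space over $R$ of alternating operators on $L$. Sending $\eta$ to the monic polynomial $\Pf(T\theta-\eta)$ defines an $S$-invariant map
\[
\chi:W\to\mathbb A^g_R .
\]
The square of $\chi(u)$ is the characteristic polynomial of $u$.

\begin{lem}\label{lem:fibres}
The map $\chi$ is flat, with reduced and irreducible geometric fibres. In each geometric fibre, the operators with minimal polynomial of degree $g$ form a dense $S$-orbit.
\end{lem}

\begin{proof}
We work over an algebraically closed field $F$. If $u$ is alternating, then $\theta(u^ix,u^jx)=0$ for all $i$, $j$ and $x$. The generalized eigenspaces of $u$ are orthogonal. On one where $u-\mu$ is nilpotent of order $m$, choose $x$ and $y$ with $\theta((u-\mu)^{m-1}x,y)\ne0$. Then $F[u]x$ and $F[u]y$ are isotropic and in perfect duality, so their sum splits off.

By induction, $L_F$ is the hyperbolic space $P\oplus P^\vee$ on an $F[T]$-module $P$ of dimension $g$. The polynomial $\chi(u)$ is the characteristic polynomial of $P$, and the class of $P$ determines the orbit of $u$. So each fibre has finitely many orbits, and exactly one of them has $P$ cyclic.

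The stabilizer of $u$ in $S$ is the stabilizer of the vector $\theta\in(\wedge^2_{F[T]}L_F)^\vee$ in $\mathrm{Aut}_{F[T]}(L_F)$. Its dimension is therefore at least
\[
\dim\End_{F[T]}(L_F)-\dim\wedge^2_{F[T]}L_F=\sum_\mu\sum_{j\ge1}(4j-1)\,m_{\mu,j},
\]
where $m_{\mu,1}\ge m_{\mu,2}\ge\cdots$ are the sizes of the Jordan blocks of $P$ at $\mu$. The right side is at least $3g$, and is larger unless $P$ is cyclic. As $\dim S=2g^2+g$, all orbits have dimension at most $2g^2-2g$, and the noncyclic ones have smaller dimension.

On the other hand, every component of a fibre has dimension at least $\dim W_F-g=2g^2-2g$. So each fibre is an irreducible complete intersection in which the cyclic orbit is dense. In particular $\chi$ is flat, being a map between regular schemes with fibres of the expected dimension. Companion matrices give a section of $\chi$ that meets every cyclic orbit. Hence $\chi$ is smooth along these orbits, and the fibres are reduced.
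\end{proof}

\begin{lem}\label{lem:cov}
The $S$-module $R[W]$ is good. If $\Psi:W\to\wedge^aH$ is an $S$-equivariant morphism and $\eta\in N_1$, then $\Psi(\eta)$ is of divisor type.
\end{lem}

\begin{proof}
For a partition $b$ with even parts, put
\[
\gamma^b(\eta)=\gamma_{b_1/2}(\eta)\otimes\gamma_{b_2/2}(\eta)\otimes\cdots\in\wedge^bH .
\]
Pairing with $\gamma^b$ defines a map $\pi_b:\wedge^bL\to R[W]$, whose image is spanned by products of Pfaffians. By the straightening law for Pfaffians \cite{dcp,boffi}, each homogeneous part of $R[W]$ has a filtration with quotients $\Sigma_bL$, and $\pi_b$ induces the natural surjection $\wedge^bL\to\Sigma_bL$ onto the corresponding quotient. So $R[W]$ is good by (G3).

The kernel of $\wedge^bL\to\Sigma_bL$ is good as well. Indeed, $\wedge^bL$ has a filtration by Schur modules, and the one with the largest highest weight, namely $\Sigma_bL$, can be placed on top.

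View $\Psi$ as an equivariant linear map $(\wedge^aH)^\vee\to R[W]$. By \eqref{eq:lift} and induction along the filtration, it is a sum of maps that factor through the $\pi_b$. This means that
\[
\Psi(\eta)=\sum_b\phi_b\bigl(\gamma^b(\eta)\bigr)
\]
for some $S$-equivariant maps $\phi_b:\wedge^bH\to\wedge^aH$. Now apply Lemma \ref{lem:maps}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}, case (6) with $r=1$]
Let $u$ be multiplication by $t$, and let $Z=\chi^{-1}(f)$. By Lemma \ref{lem:fibres}, $Z$ is flat over $R$ and has reduced fibres. Since $f$ is separable, $Z_K$ is the single orbit $S_K/G$. Since $L_k$ is free over $k[t]/(f)$, the orbit of $u$ is dense in $Z_k$.

Let $M=\wedge^aH$ and $\alpha\in M^G$. There is an equivariant morphism $\Psi:Z_K\to M_K$ with $\Psi(u)=\alpha$. We claim that it is integral. Let $c\ge0$ be least with $\varpi^c\Psi\in M\otimes R[Z]$, and suppose that $c>0$. For $s\in S(R)$ we have $\varpi^c\Psi(s\cdot u)=\varpi^cs\alpha\in\varpi M$. As $S(R)\to S(k)$ is onto, the reduction of $\varpi^c\Psi$ vanishes on a dense subset of the reduced scheme $Z_k$. So that reduction is zero, contrary to the choice of $c$.

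Because $\chi$ is flat, the $g$ invariant equations of $Z$ form a regular sequence in $R[W]$. Let $Q_i$ be the quotient by the first $i$ of them. The exact sequences
\[
0\to Q_{i-1}\to Q_{i-1}\to Q_i\to0
\]
and Lemma \ref{lem:cov} show that each $Q_i$ is good. By \eqref{eq:lift}, $\Psi$ extends to an equivariant morphism $W\to M$. Lemma \ref{lem:cov} now shows that $\alpha=\Psi(u)$ is of divisor type.
\end{proof}

\subsection{Higher relative dimension}
Fix $n$, and let $d_r$ be the dimension of the irreducible representation of $\Sp_{2n}$ with highest weight $r\omega_n$. By skew Howe duality \cite{howe}, $d_r$ is also the dimension of the space of $\Sp_{2r}$-invariants in $\bigwedge(K^{2r}\otimes K^n)$. So in case (6) the rank of $E_n^G$ is $d_r^{\,e}$. Since $E_n^G$ is saturated, Nakayama's lemma gives the following.

\begin{lem}\label{lem:count}
The image of $\cD_n$ in $E_n\otimes k$ has dimension at most $d_r^{\,e}$, and equality holds exactly when $\cD_n=E_n^G$.
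\end{lem}

We compute this dimension on a Schubert variety. Put $B_e=k[t]/(t^e)$. Let $X_e$ be the closure, in the Grassmannian of $ne$-planes in $B_e^{2n}$, of the set of graphs of symmetric matrices $m\in\Sym_n(B_e)$. These graphs form a dense open subset of one $\mathrm{GSp}_{2n}(k[[t]])$-orbit of lattices. So $X_e$ is the Schubert variety in the affine Grassmannian of $\mathrm{GSp}_{2n}$ attached to $e$ times the minuscule coweight. The Pl\"ucker bundle $\cO(1)$ is the determinant bundle of the standard representation, which has level one. We use two known facts:
\begin{enumerate}
\item[(S1)] $\dim H^0(X_e,\cO(r))=d_r^{\,e}$ for all $r\ge1$.
\item[(S2)] The ring $\bigoplus_rH^0(X_e,\cO(r))$ is generated in degree one.
\end{enumerate}
In characteristic zero, (S1) is the factorization theorem of Fourier and Littelmann \cite[Theorem 1]{fl}; see also \cite[Theorem 1.2.2]{zhu}. Since $\Sp_{2n}$ is simply connected, $X_e$ is normal in every characteristic and is a Kac--Moody Schubert variety \cite{faltings,pr}. For such varieties, projective normality and the Demazure character formula hold in all characteristics \cite{mathieu1,littelmann}. This gives (S1) and (S2) over $k$.

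\begin{proof}[Proof of Theorem \ref{thm:local}, case (6)]
Let $\tau:\cO\to R$ take the coefficient of $t^{e-1}$; it generates the dual of $\cO$. Then $\theta=\tau\circ\Theta$ for a perfect alternating $\cO$-bilinear form $\Theta$. As $\cO$ is a product of local rings, $L$ is an orthogonal sum of $r$ copies of the hyperbolic $\cO$-plane. The elements of $N_n$ are the forms
\[
D_m=\sum_{i,j}\tau\bigl(m_{ij}\Theta(x_i,y_j)\bigr),\qquad m\in\Sym_n(\cO).
\]

The image of $\cD_n$ in $E_n\otimes k$ is spanned by the $\exp D_m$. Its dimension is therefore that of the space $V_r(\cO_k)$ spanned by the coordinates of $\exp D_m$, regarded as functions of $m\in\Sym_n(\cO_k)$.

For $r=1$ these coordinates are, up to sign and a change of basis, the minors of $m$ acting on the $k$-vector space $\cO_k^n$. In other words, they are the Pl\"ucker coordinates of the graph of $m$. For general $r$, the element $\exp D_m$ is the $r$-th tensor power of the corresponding element for $r=1$. So $V_r(\cO_k)$ is spanned by the products of $r$ elements of $V_1(\cO_k)$.

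Write $\cO_k\cong\prod_iB_{e_i}$. Then $V_r(\cO_k)=\bigotimes_iV_r(B_{e_i})$. By Lemma \ref{lem:count}, it remains to prove that
\[
\dim V_r(B_e)=d_r^{\,e}\qquad\text{for all } e.
\]
Apply the case $r=1$, which we have proved, to $f=\prod_{i=1}^e(t-\varpi^i)$. It gives $\dim V_1(B_e)=d_1^{\,e}$. By (S1), the subspace $V_1(B_e)$ of $H^0(X_e,\cO(1))$ is thus the whole space. By (S2), $V_r(B_e)=H^0(X_e,\cO(r))$, and this has dimension $d_r^{\,e}$ by (S1).
\end{proof}

We end with an example showing that, from dimension $4$ on, Theorem \ref{thm:div} needs some hypothesis on the lattice.

\begin{exmp}\label{exmp}
Let $Y$ and $Y'$ be independent very general abelian surfaces with polarizations of type $(1,p)$. Glue them along an anti-symplectic isomorphism between the kernels of the polarizations. The result is a nondegenerate principally polarized fourfold $A$ with $\End(A)\otimes\Q=\Q\times\Q$, so the Rosati involution is trivial.

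The quotient $A/Y'$ is dual to $Y$ and carries a polarization of type $(1,p)$. Let $\eta$ be its pull-back to $A$. Modulo any prime, $\eta$ is nonzero and degenerate, so $\theta$ and $\eta$ form a basis of $\NS(A)$. The degree $4$ part of $\Div(A)$ then has basis $\gamma_2(\theta)$, $\theta\eta$, $\gamma_2(\eta)$. But $\gamma_2(\eta)=p\,[Y']$, so the Hodge class $[Y']$ does not lie in $\Div(A)$.
\end{exmp}

The extra class in this example is algebraic. So it does not contradict the integral Hodge conjecture, but it shows that cycles other than divided powers of divisors are needed for general orders.

\end{document}
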